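\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title{A Polynomial-Time Approximation Scheme for\\ Chain-Constrained Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum cost spanning trees with lower and upper bounds on the number of edges in each cut of a chain. N\"agele and Zenklusen showed how to find, in quasi-polynomial time, a tree that costs no more than the optimum and violates each bound by a factor of at most $1+\eps$. The best violation factors known in polynomial time were $9$ without costs and $26$ at optimal cost, both for upper bounds only.

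We obtain the factor $1+\eps$, at optimal cost and with both kinds of bounds, in randomized polynomial time for every fixed $\eps>0$. The result extends to laminar families of constant width. Our dynamic program does not guess the edges in a cut. It guesses approximate positions of their ends, which takes $O(\log |V|)$ bits per cut, and uses determinants to postpone the choice of the edges.
\end{abstract}

\section{Introduction}

Spanning trees with few edges in prescribed cuts arise in network design and in algorithms for the Traveling Salesman Problem. Meeting such bounds exactly is NP-hard, so one looks for cheap trees that violate them only slightly. For degree bounds, Singh and Lau~\cite{SL} achieve optimal cost with an additive violation of $1$. Nested cuts are harder to handle, because one edge can lie in many of them. For laminar families, Bansal, Khandekar, K\"onemann, Nagarajan, and Peis~\cite{BKKNP} achieve an additive violation of $O(\log|V|)$. Olver and Zenklusen~\cite{OZ} showed that this is nearly best possible, even for a chain.

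Attention has therefore turned to multiplicative violation. For upper bounds on a chain, Olver and Zenklusen obtained the factor $9$ without costs. Linhares and Swamy~\cite{LS} incorporated costs, losing constant factors in both objectives, and Klein and Olver~\cite{KO} obtained constant factors for all laminar families. Recently, Blauth and Zenklusen~\cite{BZ} reached violation $26$ for laminar families with no loss in cost. A preprint of OpenAI~\cite{OAI} gives constant thinness on all cuts at once. All these results compare with a fractional spanning tree. Such a comparison cannot give a violation factor below $2$, even for chains~\cite[Appendix A]{NZ}.

The closest work to ours is that of N\"agele and Zenklusen~\cite{NZ}, who pass this barrier by dynamic programming. They obtain optimal cost and violation $1+\eps$ for chains in time $|V|^{O(\log|V|/\eps^2)}$, and they raise the prospect of a polynomial-time algorithm with the same guarantee. We give such an algorithm.

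\subsection{Our results}

\begin{quote}
\textbf{Minimum Laminarly Constrained Spanning Tree Problem (MLCST).} The input is a graph $G=(V,E)$, rational costs $c\geq0$ on $E$, a laminar family $\cL$ of nonempty proper subsets of $V$, and integers $0\le a_S\le b_S$ for $S\in\cL$. The task is to find a cheapest spanning tree $T$ with $a_S\le|T\cap\delta(S)|\le b_S$ for all $S\in\cL$.
\end{quote}
If $\cL$ is a chain, this is the \emph{Minimum Chain-Constrained Spanning Tree Problem (MCCST)}. On a feasible instance, a \emph{$(1,1+\eps)$-approximation} returns a spanning tree $T$ of at most the optimal cost with $a_S/(1+\eps)\le|T\cap\delta(S)|\le(1+\eps)b_S$ for all $S\in\cL$. Our algorithms succeed with probability at least $1-2^{-|V|}$. Running times omit a fixed polynomial in the input length.

\begin{theorem}\label{thm:chain}
For every $\eps\in(0,1]$, MCCST has a randomized $(1,1+\eps)$-approximation that runs in time $|V|^{(1/\eps)^{O(1)}}$.
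\end{theorem}

The \emph{width} of $\cL$ is the largest number of pairwise disjoint sets in $\cL$. Chains have width $1$, so Theorem~\ref{thm:chain} is a special case of the next result.

\begin{theorem}\label{thm:laminar}
For every $\eps\in(0,1]$, MLCST on families of width $k$ has a randomized $(1,1+\eps)$-approximation that runs in time $|V|^{(k/\eps)^{O(1)}}$.
\end{theorem}

The previous bound was $|V|^{O(k\log|V|/\eps^2)}$~\cite{NZ}, which Theorem~\ref{thm:laminar} makes polynomial for all fixed $k$ and $\eps$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, polynomial time is impossible both for $\eps=0$ and for unbounded width. Indeed, exact feasibility is NP-hard for chains~\cite{OZ}, and upper bounds of $2$ on all singletons encode the Hamiltonian path problem whenever $\eps<1/2$. We do not know whether unbounded width can be handled if a constant additive violation is also allowed. We also leave derandomization open: our algorithm is Monte Carlo, whereas that of~\cite{NZ} can be made Las Vegas.

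\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the approach and reduces Theorem~\ref{thm:laminar} to a problem with small integer costs in which no cut has a very small load. Section~\ref{sec:dp} solves this problem by dynamic programming, using four lemmas. These are proved in Sections~\ref{sec:algebra}, \ref{sec:boxes}, and~\ref{sec:large}.

\section{Overview of our approach}\label{sec:overview}

Let $n=|V|\ge2$. The algorithm of~\cite{NZ} guesses the edges of an optimal tree in all cuts where this tree has $O(\log n/\eps^2)$ edges. It treats the other cuts by linear programming. Each guessed edge costs $\Theta(\log n)$ bits, which is why the running time is quasi-polynomial.

We replace each such edge by a \emph{slot}, a set of edges that behave alike on most cuts. The slots needed at one cut can be described with $O(\log n)$ bits in total, and determinants let us defer the choice of an edge in each slot. Two further difficulties arise. First, the loads of cuts range over about $\log\log n$ scales, and we cannot remember slots for all scales together. An exchange argument lets us forget all but two consecutive scales. Second, the parts of the instance with large loads must be solved before the edges entering them are known. We show that a mixture of constantly many precomputed LP solutions suffices.

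\subsection{Pieces and completions}

We write $\poly$ for any quantity of the form $(k/\eps)^{O(1)}$. We may assume that $G$ is simple and $c$ is integral. We aim for loads between $(1-\eps)a_S$ and $(1+\eps)b_S$, which suffices after halving $\eps$.

View $\cL\cup\{V\}$ as a rooted tree under inclusion. A vertex \emph{lives} at the smallest set containing it. The \emph{route} of an edge of $G$ is the path between the nodes at which its ends live. We identify the cut $S\in\cL$ with the link from $S$ to its parent, so an edge lies in $\delta(S)$ exactly if its route uses this link. A \emph{piece} $I$ is a connected set of nodes, and $V[I]$ is the set of vertices living in it. Links within $I$ are its \emph{inner cuts}, and links leaving $I$ are its \emph{boundary cuts}. A piece has at most $k+1$ boundary cuts, and there are $n^{O(k)}$ pieces.

Number the vertices $1,\dots,n$ in postorder, with the vertices living at a node placed after those of its children. Every $S\in\cL$ is then an interval. \emph{Gap} $p$ is the position between $p$ and $p+1$, and an edge $uv$ \emph{spans} it if $u\le p<v$. Every edge in $\delta(S)$ spans one of the at most two \emph{end gaps} of $S$.

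It is convenient to add a vertex $0$ and an edge $0v$, called a \emph{pin}, for each $v\in V$. Pins lie in no cut and span no gap. A \emph{tree}, without further qualification, is a spanning tree on $V\cup\{0\}$. The set $E[I]$ consists of the edges of $G$ within $V[I]$ and the pins at $V[I]$. A \emph{context} for $I$ is a set of vertex pairs, not necessarily edges, with no end in $V[I]$. We use the scales and tolerances
\[
\gamma=\lceil 7000k^3/\eps\rceil,\qquad s_j=\gamma^j,\qquad \eta_j=\eps s_j/100,\qquad \kappa_j=32k^3s_j\qquad(j\ge1).
\]
They satisfy $\eta_1\ge1$ and
\begin{equation}\label{eq:scales}
\eta_{j+1}\ge2\eta_j+2\kappa_j .
\end{equation}

Fix a piece $I$, a set $C$ of at most $\kappa_1$ edges, and a context $O$ for $I$. A \emph{completion} is a set $F\subseteq E[I]\setminus C$ such that $F\cup C\cup O$ is a tree. Its \emph{load} on an inner cut $S$ is $|(F\cup C)\cap\delta(S)|$. It is \emph{exact} if each such load lies in $[\max\{a_S,s_1\},b_S]$. Our dynamic program gives the following.

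\begin{theorem}\label{thm:core}
Suppose that all costs, including those of pins, are nonnegative integers bounded by a fixed polynomial in $n$, and that an exact completion $F^*$ exists. In randomized time $n^{\poly}$ one can find a completion $F$ with $c(F)\le c(F^*)$ whose load on every inner cut $S$ lies in $[(1-\eps)a_S+1,\,(1+\eps)b_S-1]$.
\end{theorem}

Here and below, the failure probability can be made at most $\xi$ at the price of a polynomial factor in $\log(1/\xi)$. We choose $\xi$ small enough for a union bound over all calls.

\subsection{From completions to spanning trees}

We first remove the restriction on the costs. The final swap in the next proof is the correction step of~\cite{NZ}.

\begin{lemma}\label{lem:cost}
Let $c$ be any nonnegative integer cost function on $E$, and let $F^*$ be an exact completion without pins. In randomized time $n^{\poly}$ one can find a completion $F$ without pins such that $c(F)\le c(F^*)$ and its load on every inner cut $S$ lies in $[(1-\eps)a_S,(1+\eps)b_S]$.
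\end{lemma}

\begin{proof}
The completions without pins are the bases of a matroid. Let $F_0$ be a cheapest one, and put $\exc(F)=c(F)-c(F_0)$ and $\Delta=\exc(F^*)$. Let $c_1<c_2<\cdots$ be the at most $n^2$ distinct edge costs. Let $d_i(F)$ be the number of edges of cost above $c_i$ in $F$, minus that number for $F_0$. By the greedy algorithm, $0\le d_i(F)\le n$. Moreover, $\exc(F)=\sum_i(c_{i+1}-c_i)d_i(F)$.

Guess the power of two $\Gamma$ with $\Gamma\le\max\{\Delta,1\}<2\Gamma$, and put $\rho=\Gamma/n^4$. Replace each $c_i$ by $\tilde c_i$, where $\tilde c_1=0$ and
\[
\tilde c_{i+1}-\tilde c_i=\min\{\lceil(c_{i+1}-c_i)/\rho\rceil,\,4n^4\}.
\]
Give pins cost $4n^7+1$ and apply Theorem~\ref{thm:core}. The result $F$ has no pin, and
\[
\tilde c(F)-\tilde c(F_0)\le\tilde c(F^*)-\tilde c(F_0)\le\Delta/\rho+n^3<4n^4.
\]
Hence $d_i(F)=0$ whenever the $i$th increment equals $4n^4$. It follows that $\exc(F)\le\Delta+\Gamma/n$.

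If $\Delta=0$, then $\exc(F)=0$ by integrality. Otherwise $\exc(F)\le(1+1/n)\Delta$. There is a bijection from $F\setminus F_0$ to $F_0\setminus F$ in which each pair is a feasible swap for $F$~\cite[Chapter 39]{Sch}. So if $F$ is not a cheapest basis, its best swap reduces the excess by at least a $1/n$ fraction, to at most $\Delta$. A swap changes each load by at most $1$. We try all $\Gamma$ and return the cheapest result with loads in the required range.
\end{proof}

Cuts of load below $s_1$ are now handled by the dynamic program of~\cite{NZ}, with Lemma~\ref{lem:cost} as its extension step. We include the argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
A \emph{state} is a triple $(S,D,\cP)$. Here $S\in\cL$, the set $D\subseteq\delta(S)$ is nonempty with $a_S\le|D|\le b_S$ and $|D|<s_1$, and $\cP$ is a partition of the ends of $D$ outside $S$. We also allow the state $(V,\emptyset,\emptyset)$.

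For a state, let $R$ be a forest of vertex pairs spanning $V\setminus S$, with one component for each part of $\cP$, containing that part. A \emph{solution} is a set $T$ of edges of $G$ within $S$ such that $T\cup D\cup R$ is a spanning tree on $V$. This does not depend on the choice of $R$. A solution is \emph{exact} if $T\cup D$ meets the bounds of all $S'\in\cL$ with $S'\subsetneq S$. It is \emph{approximate} if it meets these bounds up to the factors $1\pm\eps$.

We process the states in order of increasing $|S|$. Try every collection of states $(S_i,D_i,\cP_i)$, $i=1,\dots,w$, with $0\le w\le k$, disjoint sets $S_i\subsetneq S$, and stored solutions $T_i$. Let $I$ consist of the nodes contained in $S$ but in no $S_i$. Apply Lemma~\ref{lem:cost} with $C=D\cup\bigcup_iD_i$ plus one pin, and $O=R\cup\bigcup_iT_i$. Its output $F$ gives the candidate $F\cup\bigcup_iT_i\cup\bigcup_i(D_i\setminus D)$. Store the cheapest candidate that is an approximate solution.

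We show by induction that the stored solution costs no more than any exact solution $T^*$. Start with $\widehat T=T^*\cup D\cup R$. Let the $S_i$ be the maximal members of $\cL$ strictly inside $S$ with $|\widehat T\cap\delta(S_i)|<s_1$, and put $D_i=\widehat T\cap\delta(S_i)$. For $i=1,\dots,w$ in turn, let $\cP_i$ be the partition induced by the current $\widehat T$ outside $S_i$. The edges of $\widehat T$ within $S_i$ form an exact solution of $(S_i,D_i,\cP_i)$. Replace them by the stored $T_i$. This keeps $\widehat T$ a spanning tree on $V$ and does not increase its cost.

At the end, $T^*\cap E[I]$ is a completion for this collection of states, and it is exact by maximality of the $S_i$. The resulting candidate therefore costs at most $c(T^*)$. It is approximate on the inner cuts of $I$ by Lemma~\ref{lem:cost}, on $S_i$ by the choice of $D_i$, and inside $S_i$ by induction. The state $(V,\emptyset,\emptyset)$ gives the desired tree. There are $n^{O(s_1)}$ states and $n^{O(ks_1)}$ calls to Lemma~\ref{lem:cost}.
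\end{proof}

\section{The dynamic programming approach}\label{sec:dp}

From now on, costs are nonnegative integers bounded by a fixed polynomial in $n$.

\subsection{Templates}

A \emph{slot} is a nonempty set of edges, possibly including pins. A \emph{template} consists of a multiset of slots and a set of \emph{blanks}, each blank being allowed in specified slots. An \emph{assignment} fills every slot with one of its edges or with an allowed blank, and uses each blank exactly once. Its \emph{load} on $S$ is the number of its edges in $\delta(S)$, counted with multiplicity.

We regard an edge set as a template with singleton slots, and write $+$ for the disjoint union of templates. A template \emph{lies in} $I$ if all its slots are subsets of $E[I]$. The \emph{truncation} $\Theta^{(i)}$ arises from $\Theta$ by adding $i$ new blanks that are allowed in every slot. Its assignments are those of $\Theta$ with $i$ edges dropped.

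For a set $O$ of pairs, let $\val(\Theta\mid O)$ be the least cost of an assignment whose edges form a tree together with $O$, without repetitions. It is $\infty$ if there is none. An optimal assignment can be found by weighted matroid intersection. The ground set consists of the possible fillings of single slots. One matroid allows one filling per slot, and the other is the direct sum of the graphic matroid modulo $O$ and a matroid allowing each blank once.

\begin{definition}
Let $I$ be a piece and $\cC$ a multiset of slots.
\begin{itemize}
\item A family $\cF$ of templates in $I$ \emph{dominates} a template $\Theta^*$ in $I$ \emph{relative to} $\cC$ if, for every context $O$ for $I$,
\[
\min_{\Theta\in\cF}\val(\Theta+\cC\mid O)\le\val(\Theta^*+\cC\mid O).
\]
\item A set $F\subseteq E[I]$ is a \emph{$j$-target} for $(I,\cC)$ if every inner cut $S$ has a number $\lambda_S\in[\max\{a_S,s_j\},b_S]$ such that all assignments of $F+\cC$ have load within $\eta_j$ of $\lambda_S$.
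\item A template $\Theta$ in $I$ is \emph{$j$-valid} for $(I,\cC)$ if, on every inner cut $S$, all assignments of $\Theta+\cC$ have load in
\[
\big[(1-\eps)\max\{a_S,s_j\}+\eta_j,\ (1+\eps)b_S-\eta_j\big].
\]
\end{itemize}
\end{definition}

Validity can be tested by weighted bipartite matching. We will compute small valid families that dominate all targets. The first two tools keep families small and allow us to forget slots.

\begin{lemma}\label{lem:reduce}
Given $\cC$ and a family $\cF$ of templates in $I$, one can find a subfamily of size at most $2^{|\cC|}n^{O(1)}$ that dominates every member of $\cF$ relative to $\cC$. The algorithm is randomized and runs in time polynomial in $2^{|\cC|}$ and the input size.
\end{lemma}

\begin{lemma}\label{lem:forget}
Let $F\subseteq E[I]$. Suppose that $\cF$ dominates $F\cup X$ relative to $\cC$ for every $X\subseteq E[I]\setminus F$ with $|X|\le\kappa$. Then, for every multiset $\cC_0$ of at most $\kappa$ slots, the family $\{\Theta^{(i)}:\Theta\in\cF,\ 0\le i\le\kappa\}$ dominates $F$ relative to $\cC+\cC_0$.
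\end{lemma}

The third tool supplies the slots. A \emph{box} is a pair $(U,W)$ of intervals of $V$ with $\max U<\min W$. It \emph{contains} the edges with one end in $U$ and the other in $W$. It \emph{spans} gap $p$ if $\min U\le p<\max W$. It is \emph{uncertain} at $p$ if $U$ or $W$ contains both $p$ and $p+1$.

\begin{lemma}\label{lem:boxes}
For integers $B,q\ge1$, one can compute in time $(2^Bn)^{O(q)}$ a family $\mathcal D(B,q)$ of multisets of at most $2B$ boxes with the following property. Let $H\subseteq E$ span each gap at most $B$ times. Then each edge of $H$ can be given a box containing it so that, for every gap $p$,
\begin{enumerate}
\item[(i)] at most $B/q$ of these boxes are uncertain at $p$, and
\item[(ii)] the multiset of these boxes that span $p$ belongs to $\mathcal D(B,q)$.
\end{enumerate}
\end{lemma}

The fourth tool ends the recursion over scales.

\begin{lemma}\label{lem:large}
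There is $\tau=\poly\cdot\log n$ with the following property. Let $h\ge1$ be minimal with $s_h\ge\tau$. Given $I$ and $\cC$ with $|\cC|\le\kappa_h$, one can compute in time $n^{\poly}$ a family of $h$-valid templates that dominates every $h$-target for $(I,\cC)$ relative to $\cC$.
\end{lemma}

\subsection{The algorithm}

Put $B_j=4k^2s_{j+1}$ and $q=\lceil800k^2\gamma/\eps\rceil$, so that $2B_j/q\le\eta_j$. The \emph{slot of a box in a piece} $I$ is the set of edges of $E[I]$ that the box contains. Call a multiset of slots \emph{basic} if it has one of the following forms:
\begin{itemize}
\item it consists of at most $\kappa_1$ singletons; or
\item for some $j<h$, it consists of the slots, in a common piece, of a sub-multiset of a sum of at most $4k$ members of $\mathcal D(B_j,q)$.
\end{itemize}
A sum of two basic multisets is \emph{admissible}. Since $s_h\le\poly\cdot\log n$, there are $n^{\poly}$ admissible multisets, each with at most $\poly\cdot\log n$ slots.

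\begin{quote}
\textbf{Algorithm 1.} For $j=h,\dots,1$, for all pieces $J$ in order of increasing size, and for all admissible $\cC$, compute a family $\cF(j,J,\cC)$ as follows.
\begin{enumerate}
\item If $j=h$, the candidates are the templates from Lemma~\ref{lem:large}, or none if $|\cC|>\kappa_h$. If $j<h$, the candidates are
\begin{enumerate}
\item all $\Theta^{(i)}$ with $0\le i\le\kappa_j$ and $\Theta\in\cF(j+1,J,\cC')$, for any admissible $\cC'$;
\item all $\Theta_1+\Theta_2+\cN$ with $\Theta_1\in\cF(j,J_1,\cC_1)$ and $\Theta_2\in\cF(j,J_2,\cC_2)$. Here an inner cut splits $J$ into $J_1$ and $J_2$, the multisets $\cC_1,\cC_2,\cN$ are admissible, and $\cN$ lies in $J$.
\end{enumerate}
\item Discard the candidates that are not $j$-valid for $(J,\cC)$.
\item Reduce the remaining family by Lemma~\ref{lem:reduce}.
\end{enumerate}
\end{quote}

There are $n^{\poly}$ families, each of size $n^{\poly}$. Every template is assembled from $O(n)$ templates of level $h$ by $O(nh)$ operations, so it has size $n^{\poly}$. The running time is therefore $n^{\poly}$.

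\subsection{Analyzing the dynamic program}

We first bound the number of edges that span a gap.

\begin{lemma}\label{lem:width}
Let $\mathcal S$ be a set of inner cuts of $I$. Let $x\ge0$ be supported on edges of $E[I]$ that lie in some cut of $\mathcal S$. If $x(\delta(S))\le\beta$ for all $S\in\mathcal S$, then each gap is spanned by $x$-mass at most $2k^2\beta$.
\end{lemma}

\begin{proof}
Let vertex $p$ live at node $Z$. The set $\{1,\dots,p\}$ consists of some vertices living at $Z$, all children of $Z$, and at most $k-1$ further disjoint members of $\cL$. The route of an edge spanning gap $p$ therefore visits $Z$ or one of these further members. Fix one of these at most $k$ nodes. A route in $I$ that visits it and uses a link of $\mathcal S$ must leave the component of $I-\mathcal S$ containing the node. It does so through one of at most $k+1$ links of $\mathcal S$. The total mass is thus at most $k(k+1)\beta$.
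\end{proof}

\begin{lemma}\label{lem:main}
Let $1\le j\le h$, and let $\cC$ be basic with $|\cC|\le\kappa_j$. Then $\cF(j,I,\cC)$ dominates every $j$-target for $(I,\cC)$ relative to $\cC$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Step 3 preserves domination, so it suffices to exhibit valid candidates that dominate. For $j=h$, Lemma~\ref{lem:large} does this.

Let $j<h$, and let $F$ be a $j$-target with numbers $\lambda_S$. Call an inner cut \emph{narrow} if $\lambda_S<s_{j+1}$. Removing the narrow links splits $I$ into \emph{regions}. Let $H$ be the set of edges of $F$ that lie in a narrow cut. Each narrow cut contains at most $2s_{j+1}$ of them, so $H$ spans each gap at most $B_j$ times by Lemma~\ref{lem:width}. Apply Lemma~\ref{lem:boxes} to $H$, and let $\Sigma$ be the multiset of slots in $I$ of the resulting boxes. If a slot has edges both inside and outside $\delta(S)$, its box is uncertain at an end gap of $S$. Hence
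\begin{equation}\label{eq:sigma}
\text{every assignment of $\Sigma$ has load within $\eta_j$ of $|H\cap\delta(S)|$, for every cut $S$.}
\end{equation}

Let $J\subseteq I$ be a piece that is a union of regions. A slot \emph{touches} $J$ if the route of one of its edges meets $J$. Let $\Sigma^J$ consist of the slots of $\Sigma$ that lie in $J$. Let $\Sigma_J$ consist of the other slots of $\Sigma$ that touch $J$. The box of a slot in $\Sigma_J$ has vertices on both sides of some boundary cut of $J$, so it spans one of at most $2(k+1)\le4k$ end gaps. Thus $\Sigma_J$ is basic, and $|\Sigma_J|\le8kB_j=\kappa_{j+1}$. Put $F_J=(F\setminus H)\cap E[J]$. We prove the following by induction on the number of regions in $J$:
\begin{equation}\label{eq:sub}
\cF(j,J,\Sigma_J+\cC)\text{ dominates }F_J+\Sigma^J\text{ relative to }\Sigma_J+\cC.
\end{equation}
For $J=I$ this gives the lemma, because $\Sigma_I=\emptyset$ and $F$ is an assignment of $F_I+\Sigma$.

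\emph{One region.} Here $\Sigma^J=\emptyset$, since every slot of $\Sigma$ contains an edge of a narrow cut. Let $X\subseteq E[J]\setminus F_J$ with $|X|\le\kappa_j$. Let $S$ be an inner cut of $J$, so that $\lambda_S\ge s_{j+1}$. The number $|F\cap\delta(S)|$ is within $\eta_j+\kappa_j$ of $\lambda_S$. By \eqref{eq:sigma}, all assignments of $(F_J\cup X)+\Sigma_J$ then have load within $2\eta_j+2\kappa_j\le\eta_{j+1}$ of $\lambda_S$. So $F_J\cup X$ is a $(j+1)$-target for $(J,\Sigma_J)$, and $\cF(j+1,J,\Sigma_J)$ dominates it.

By Lemma~\ref{lem:forget}, the truncations of this family in Step 1(a) dominate $F_J$ relative to $\Sigma_J+\cC$. Truncating lowers a load by at most $\kappa_j$, and adding $\cC$ raises it by at most $\kappa_j$. These candidates are therefore $j$-valid by \eqref{eq:scales}.

\emph{Several regions.} Split $J$ at a narrow cut $S_0$ into $J_1$ and $J_2$. Let $\cN$ consist of the slots of $\Sigma^J$ that lie in neither $J_1$ nor $J_2$. It is a sub-multiset of $\Sigma_{J_1}+\Sigma_{J_2}$, so it is admissible. For $i=1,2$, the slots of $\cN+\Sigma_J$ that touch $J_i$ are exactly those of $\Sigma_{J_i}$.

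Consider the candidates $\Theta_1+\Theta_2+\cN$ with $\Theta_i\in\cF(j,J_i,\Sigma_{J_i}+\cC)$, and add $\Sigma_J+\cC$. On an inner cut of $J_i$, only $\Theta_i+\Sigma_{J_i}+\cC$ contributes to the load, which is therefore in the valid range. On $S_0$, the load is that of an assignment of $\Sigma+\cC$. By \eqref{eq:sigma} it is within $2\eta_j$ of $\lambda_{S_0}$. This is also in the valid range, because $3\eta_j\le\eps\lambda_{S_0}$.

For domination, fix a context $O$ for $J$ and an optimal assignment of $F_J+\Sigma^J+\Sigma_J+\cC$. Freeze the edges in all slots outside $F_{J_1}+\Sigma^{J_1}+\Sigma_{J_1}+\cC$. Together with $O$ they form a context for $J_1$. By \eqref{eq:sub} for $J_1$, we can replace $F_{J_1}+\Sigma^{J_1}$ by some $\Theta_1$ without increasing the value. Take an optimal assignment of the new template and repeat the argument for $J_2$. This proves \eqref{eq:sub}.
\end{proof}

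\begin{proof}[Proof of Theorem~\ref{thm:core}]
An exact completion is a $1$-target for $(I,C)$. Run Algorithm 1, choose $\Theta\in\cF(1,I,C)$ minimizing $\val(\Theta+C\mid O)$, and compute an optimal assignment. Lemma~\ref{lem:main} gives the cost bound. Validity and $\eta_1\ge1$ give the load bounds.
\end{proof}

\section{Representing and exchanging templates}\label{sec:algebra}

Representing a set of options by a generic vector goes back to Lov\'asz~\cite{Lov}. Lemma~\ref{lem:reduce} adapts the rank-based reduction of~\cite{BCKN,FLPS} to such vectors.

For a pair $e=uv$ with $u<v$, let $\beta_e=\chi^v-\chi^u\in\mathbb Z^V$, where $\chi^0=0$. Define a matrix $A(\Theta,O)$ whose rows are indexed by the blanks of $\Theta$ and by $V$. It has a column $\beta_e$ for each $e\in O$. For each slot $\sigma$ it has a column
\[
\sum_{e\in\sigma}z_{\sigma,e}\,t^{c(e)}\beta_e+\sum_{f\text{ blank allowed in }\sigma}z_{\sigma,f}\,\chi^f ,
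\]
where $t$ and all the $z$'s are distinct indeterminates. Give nonsquare matrices determinant $0$. Expanding $\det A(\Theta,O)$ by multilinearity yields one term $\pm t^{\text{cost}}\prod z$ for each assignment that forms a tree with $O$. Different assignments give different monomials. Hence $\val(\Theta\mid O)$ is the lowest power of $t$ in the determinant.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Consider the rows of $A(\Theta+\cC,O)$ indexed by the blanks and by $V[I]$. The columns of $\Theta$ vanish outside these rows, and the columns of a context $O$ vanish on them. Laplace expansion along these rows gives
\begin{equation}\label{eq:laplace}
\det A(\Theta+\cC,O)=\sum_{\cC'\subseteq\cC}\omega_{\cC'}(\Theta)\,\psi_{\cC'}(O).
\end{equation}
Here $\omega_{\cC'}(\Theta)$ is the minor on these rows and the columns of $\Theta+\cC'$. The signed complementary minor $\psi_{\cC'}(O)$ does not depend on $\Theta$.

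Substitute independent random integers for the $z$'s, using the same values for $\cC$ throughout. There are $2^{O(n^2)}$ contexts. By the Schwartz--Zippel lemma and a union bound, integers with polynomially many bits suffice to keep, with the required probability, every nonzero coefficient of a power of $t$ in \eqref{eq:laplace} nonzero, for all $\Theta\in\cF$ and all $O$.

Each $\omega(\Theta)$ is now a list of $2^{|\cC|}$ polynomials in $t$ of degree at most $n\max_ec(e)$. We view it as a rational vector of coefficients. Keep a subfamily whose vectors form a basis of the span of all these vectors. The expression \eqref{eq:laplace} is linear in $\omega(\Theta)$. So if its coefficient of $t^v$ is nonzero for some member of $\cF$, it is nonzero for a kept member. That member has value at most $v$.
\end{proof}

We next use Sylvester's identity~\cite[Section 8.1]{Ful}. For square matrices $A,A'$ of equal order and a set $L$ of columns of $A$,
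\begin{equation}\label{eq:sylvester}
\det A\,\det A'=\sum_X\det A[L\to X]\,\det A'[X\to L].
\end{equation}
The sum is over all sets $X$ of $|L|$ columns of $A'$, and $L$ and $X$ are interchanged in order. This identity implies the multiple exchange property of trees~\cite{Gre}. Comparing lowest powers of $t$ gives its valuated form; see~\cite{Mur} for general valuated matroids.

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
Fix a context $O$ with $\val(F+\cC+\cC_0\mid O)<\infty$. Let $L$ be the set of edges given to $\cC_0$ in an optimal assignment. Write $\nu(Y)=\val(\cC\mid O\cup Y)$, where repeated pairs give $\infty$. The optimal value is $c(F)+c(L)+\nu(F\cup L)$.

Work over the field of rational functions in $t$ and the $z$'s. Let $\mathcal U$ be the span of the columns of $\cC$ and $O$ and of the pins at $V[I]$. It contains $\beta_e$ for all $e\in E[I]$. Choose a minimal set $Z$ of pins outside $V[I]$ that spans the whole space together with $\mathcal U$. The independent columns of $\cC$, $O$, and $F$ can be extended to a basis of $\mathcal U$ by a set $X_0$ of pins at $V[I]$. Then $\nu(F\cup X_0\cup Z)<\infty$, and so $|X_0|+|Z|=|L|\le\kappa$.

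Choose $\Theta\in\cF$ minimizing $\val(\Theta+\cC\mid O\cup Z)$. This value is finite by the hypothesis for $X_0$. Let $F_0$ be the set of edges given to $\Theta$ in an optimal assignment. The hypothesis yields
\begin{equation}\label{eq:best}
c(F_0)+\nu(F_0\cup Z)\le c(F)+c(X)+\nu(F\cup X\cup Z)
\end{equation}
for all $X\subseteq E[I]\setminus F$ with $|X|\le\kappa$.

Apply \eqref{eq:sylvester} to $A(\cC,O\cup F\cup L)$ and $A(\cC,O\cup F_0\cup Z)$. Terms in which the exchanged set contains a column of $\cC$ or $O$ vanish. Hence some $X'\subseteq F_0\cup Z$ with $|X'|=|L|$ satisfies
\[
\nu(F\cup X')+\nu\big(((F_0\cup Z)\setminus X')\cup L\big)\le\nu(F\cup L)+\nu(F_0\cup Z).
\]
As $\nu(F\cup X')$ is finite, $X'$ is disjoint from $F$, and minimality of $Z$ forces $Z\subseteq X'$. Put $X=X'\setminus Z$. Adding \eqref{eq:best} gives
\[
c(F_0\setminus X)+\nu((F_0\setminus X)\cup L)\le c(F)+\nu(F\cup L).
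\]
Since $F_0\setminus X$ is an assignment of $\Theta^{(|X|)}$, the lemma follows.
\end{proof}

\section{Boxes with short descriptions}\label{sec:boxes}

We prove Lemma~\ref{lem:boxes}. Uncertainty is controlled by reweighting, in the spirit of Chazelle and Welzl~\cite{CW}. The order of the choices ensures that the boxes spanning any one gap can be reconstructed from $O(B)$ of them. Put
\[
d=\lceil2n^{1/B}\rceil,\qquad\Lambda=d^{80q},\qquad\theta=1/(16d\Lambda),
\]
so that $2^Bn\le d^B\le3^Bn$. Every gap has a \emph{left weight} and a \emph{right weight}, both initially $1$. The gaps of an interval are those between two of its vertices, and its weight is the sum of their weights.

\subsection{The construction}

A \emph{group} is a set of edges of $H$ that span a common gap $z$, its \emph{center}. It comes with a \emph{left window}, an interval ending at $z$, and a \emph{right window}, an interval starting at $z+1$. These contain the ends of its edges. We process a group in \emph{steps}. Each step removes an edge with smallest left end and an edge with largest right end, possibly the same edge, and does the following.
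\begin{enumerate}
\item Let $m$ be the right weight of the right window. Greedily cut this window into at most $1+1/\theta$ intervals of right weight at most $\theta m$, called \emph{cells}. Each removed edge takes as $W$ the cell containing its right end.
\item Multiply by $\Lambda$ the right weight of every gap of these one or two cells.
\item Shrink the right window so that it ends with the rightmost chosen cell. Halve the right weight of all its gaps to the left of that cell.
\item Choose the intervals $U$ symmetrically, using the left window and the left weights.
\end{enumerate}

A step \emph{spans} a gap if one of its boxes does. It then spans all gaps spanned by later steps of its group. It changes weights only on gaps that it spans. Right weights change only to the right of the center, and left weights only to its left.

A step increases the total right weight by at most $2\Lambda\theta m$. The new window has right weight at most $m/2+2\Lambda\theta m\le3m/4$. So the whole group increases the total right weight by at most $8\Lambda\theta m_1=m_1/(2d)$, where $m_1$ is the initial right weight of its right window. The same holds on the left.

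The groups are created by a recursion. A \emph{call} consists of an interval $J$ with at least two vertices and, for each of the already processed groups centered at the two gaps bordering $J$, a pointer to a \emph{current step}. A pointer may lie past the last step, in which case it spans nothing. The first call is $V$ and has no bordering groups. A gap of $J$ is \emph{covered} if a current step spans it. The uncovered gaps are consecutive.
\begin{itemize}
\item If all gaps of $J$ are covered, the call is \emph{advancing}. Its only child has the same interval, with both pointers moved forward by one step.
\item Otherwise the call is \emph{splitting}. Let $g$ be the number of gaps of $J$. Mark the first uncovered gap, every $\lceil g/d\rceil$th uncovered gap after it, and the last uncovered gap. There are at most $d+1$ marks, and fewer than $g/d$ gaps lie between consecutive marks.

The first mark is a center. The group of a center $z$ consists of the edges of $H$ within $J$ that span $z$. Its right window extends to the end of $J$. Its left window extends to the previous center, or to the start of $J$ if there is none. After this group is processed, the next center is the first mark to the right of $z$ that its first step does not span, if there is such a mark.

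The centers cut $J$ into the intervals of the children; single vertices are discarded. Pointers of new groups start at their first steps, and those of old groups are inherited.
\end{itemize}
No edge or box of a new group spans another center of the same call. In particular, the left windows contain the required ends. Each call uses up a step or shrinks the interval. So the recursion ends, and every edge of $H$ gets exactly one box.

\subsection{The analysis}

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Let $A$ be the largest number of boxes uncertain at one gap. If a box spans $p$ but its edge does not, it is uncertain at $p$. So at most $B+A$ boxes span any gap.

\emph{Depth.} Consider a path of calls from the root, and a gap $p$ of its last interval. Each advancing call on the path moves past a new step spanning $p$. There are therefore at most $B+A$ advancing calls.

Now consider a splitting call with $g$ gaps. All gaps before its first center or after its last center are covered in the corresponding children, so those children are advancing. In any other child, the uncovered gaps lie between two consecutive marks. If this child is splitting, each of its own children is advancing or has fewer than $g/d$ gaps. Thus any three consecutive calls on the path include an advancing call or reduce the number of gaps by a factor $d$. Since $\log_dn\le B$, the path has at most $3(2B+A)+2\le8(B+A)$ calls.

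\emph{Uncertainty.} In a splitting call, earlier groups do not change the right weights in the right window of a later group, or the left weights in its left window. There are at most $2d$ groups. So the call at most doubles each of the two weights of its interval. Calls at the same depth have disjoint intervals. Hence the final total of each kind of weight is at most $n2^{8(B+A)}$.

Take a gap at which $A$ boxes are uncertain. One of its two weights was multiplied by $\Lambda$ at least $A/4$ times. That weight was halved at most $B$ times, since each halving is due to a different edge spanning the gap. Therefore
\[
d^{20qA}=\Lambda^{A/4}\le2^Bn\,2^{8(B+A)}\le d^{9B+8A}.
\]
This gives $A\le B/q$, which is (i). It also shows that at most $2B$ boxes span any gap.

\emph{Description.} Fix a gap $p$, and follow the $O(B)$ calls containing it until $p$ becomes a center. We describe a message from which a decoder, knowing $p$ but not $H$, recovers all boxes spanning $p$. At each call, the decoder knows:
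\begin{itemize}
\item the interval $J$ and the two pointers;
\item all steps of previously created groups that span a gap of $J$, except the steps after the two current ones;
\item for each bordering group, its windows and their weights as they were just after its current step.
\end{itemize}
The next step of a bordering group, or the fact that there is none, can then be sent in $O(\log(1/\theta))$ bits, by giving the indices of the cells. This handles advancing calls.

At a splitting call, the decoder can compute the marks. The only unknown steps that affect right weights in $J$ belong to the left bordering group, and they span no gap from the first mark onward. So the decoder knows all right weights in $J$ to the right of the first mark. Likewise, it knows all left weights in $J$ to the left of the last mark. It can therefore initialize any new group when told its center and the previous center.

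We send the at most three centers needed to initialize the new groups bordering the next child, and the first steps of these groups. No other new group spans a gap of this child. If an old group ceases to be bordering, its unknown steps span no gap of the child either. So the invariant is maintained.

At the last call, we send the previous center and all of the at most $B$ steps of the group centered at $p$. Since $p$ is uncovered, no unknown step spans it.

The message has $O(B\log(1/\theta))=O(qB\log d)$ bits, and decoding takes time polynomial in $n$, $B$, and $q$. Let $\mathcal D(B,q)$ consist of the outputs with at most $2B$ boxes, over all gaps and all such messages. This proves (ii) and the time bound.
\end{proof}

\section{Pieces in which all loads are large}\label{sec:large}

It remains to prove Lemma~\ref{lem:large}. We first find a fractional solution that is close to a member of a small precomputed family. We then round it by matroid intersection.

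\subsection{Splitting a fractional point into slots}

Grouping fractional mass into unit parts is familiar from~\cite{ST}, and a reduction to matroid intersection was used for chains in~\cite{OZ}. We need a grouping that nearly determines all loads.

\begin{lemma}\label{lem:parts}
Let $x\in[0,1]^{E[I]}$ have mass at most $n$, and let $r,s\ge1$ be integers. One can efficiently write $x$ as a sum of $O(n^2)$ nonzero nonnegative vectors, each either a \emph{full part} of mass $1$ or a \emph{spare part} of mass at most $1$, with the following property. Call a part \emph{bad} for $S$ if it is full and has edges both inside and outside $\delta(S)$, or if it is spare and has an edge in $\delta(S)$. For each inner cut $S$, with $\beta_S=\max\{s,x(\delta(S))\}$, the number of bad parts is
\[
O\big(\beta_S\,(k^2/r+r^2\log n/s)\big).
\]
\end{lemma}

\begin{proof}
Edges in no inner cut go into spare parts. Any other edge has as its \emph{level} the least $i\ge0$ such that it lies in a cut $S$ with $\beta_S\le2^is$. By Lemma~\ref{lem:width}, the edges of level $i$ span each gap with mass at most $2k^22^is$. We treat each level separately.

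Fix a balanced binary search tree on the gaps, and collect the edges according to the highest gap they span. A given gap is spanned by edges of only $O(\log n)$ collections. From each collection, repeatedly remove a \emph{bundle}, splitting edges fractionally as needed. A bundle consists of the mass $r^2$ with smallest left ends, followed by the remaining mass $r^2$ with largest right ends. When less than $2r^2$ mass remains, cut it into as few spare parts as possible. Cut each bundle, in order of left ends, into $2r$ strips of mass $r$. Cut each strip, in order of right ends, into $r$ full parts.

A full part that is bad for $S$ has left ends on both sides of an end gap $p$ of $S$, or right ends on both sides of $p$. A bundle has at most $r$ parts of the first kind and $2r$ of the second. It has none unless one of its edges spans $p$. In that case the preceding bundle of its collection, if there is one, spans $p$ with mass at least $r^2$. So $O(k^22^is/r^2+\log n)$ bundles matter. Including spare parts, level $i$ contributes $O(k^22^is/r+r^2\log n)$ bad parts. Only the levels with $2^is\le2\beta_S$ have edges in $\delta(S)$, and summing over them proves the bound.
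\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}

Write $s=s_h$, $\eta=\eta_h$, $\kappa=\kappa_h$, and $a'_S=\max\{a_S,s\}$. Put
\[
m=\lceil8\kappa/\eta\rceil,\qquad N=(2m+1)^2,\qquad N'=m(2N+2).
\]
These numbers are $\poly$ and do not depend on $h$. We fix $r=\poly$ and $\tau$ below.

A \emph{grid} is a partition of $V$ into at most $2m+1$ intervals. It divides the pairs of vertices of $V$ into at most $N$ \emph{classes}, according to the intervals containing their ends. A class is \emph{mixed} for $S$ if $S$ splits one of its intervals. Otherwise, either all or none of its pairs lie in $\delta(S)$.

Every nonnegative vector of mass at most $2\kappa$ on pairs has a \emph{fitting} grid, meaning one in which the mixed classes have mass at most $\eta$ for each $S$. To see this, weight each vertex by its incident mass. Greedily cut $V$ into intervals that are singletons or have weight at most $4\kappa/m\le\eta/2$. Any two consecutive intervals weigh more than $4\kappa/m$, so this is a grid. Each $S$ splits at most two intervals.

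\paragraph{The family.}
A \emph{sketch} is a multiset $Y$ of at most $\min\{\kappa,n\}$ pairs on at most $2m+1$ vertices of $V$. There are $n^{\poly}$ sketches. Let $M$ be the graphic matroid on $E[I]$, and let $g_S$ be the least load of an assignment of $\cC$ on $S$. For each sketch $Y$, compute a cheapest point $x^Y$ in the base polytope of $M$ subject to
\begin{equation}\label{eq:lp}
a'_S-2\eta\le x^Y(\delta(S))+g_S-Y(\delta(S))\le b_S+2\eta\qquad\text{for all inner cuts }S.
\end{equation}
Sketches for which this is infeasible are discarded.

Enumerate all averages $\bar x$ of $N'$ points $x^Y$, with repetitions allowed, and all grids. Apply Lemma~\ref{lem:parts} to the restriction of $\bar x$ to each class, and make each pin in the support of $\bar x$ a spare part. Let $G_i$ be the set of full parts of class $i\ge1$, and let $G_0$ be the set of all spare parts. For every choice of integers $0\le d_i\le|G_i|$, form a template whose slots are the supports of the parts, with $d_i$ blanks allowed exactly in the slots of $G_i$. Keep the $h$-valid templates. All this takes time $n^{\poly}$.

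\paragraph{A good mixture.}
Let $F$ be an $h$-target, and let $O$ be a context with $\val(F+\cC\mid O)<\infty$. Let $K$ consist of $O$ and the edges given to $\cC$ in an optimal assignment. Let $M'$ be the matroid whose bases are the sets $F'\subseteq E[I]\setminus K$ for which $F'\cup K$ is a tree. It suffices to find a valid template in our family with an assignment that is a basis of $M'$ of cost at most $c(F)$.

The edges of $F$ and of $\cC$ must connect $V[I]$ to the rest of the tree, so $|V[I]|-|F|\le\kappa$. Moreover,
\begin{equation}\label{eq:greene}
\begin{gathered}
\text{every basis $R$ of $M$ contains a set $X$, disjoint from $F$, such that}\\
\text{$F\cup X$ is a basis of $M$ and $R\setminus X$ is a basis of $M'$.}
\end{gathered}
\end{equation}
Indeed, choose $K_1\subseteq K$ so that $R\cup K_1$ is a tree. Then apply \eqref{eq:sylvester} to the trees $F\cup K$ and $R\cup K_1$, with $L=K\setminus K_1$.

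Call $(Y,X)$ an \emph{option} if $Y$ is a retained sketch, $0\le X\le x^Y$, and $x^Y-X$ lies in the base polytope of $M'$. Then $X$ has mass at most $\kappa$. For a distribution on options, let $\bar x,\bar Y,\bar X$ be the means of $x^Y,Y,X$. We claim that some distribution satisfies
\begin{equation}\label{eq:mix}
c(\bar x-\bar X)\le c(F)\quad\text{and}\quad|\bar Y(\delta(S))-\bar X(\delta(S))|\le\eta\quad\text{for all inner cuts }S.
\end{equation}
Otherwise, strict separation gives $y_0\ge0$ and real numbers $y_S$ such that every option satisfies
\begin{equation}\label{eq:sep}
y_0\,c(x^Y-X)+\sum_Sy_S\big(Y(\delta(S))-X(\delta(S))\big)>y_0\,c(F)+\eta\sum_S|y_S|.
\end{equation}

Define $w(e)=y_0c(e)+\sum_{S:\,e\in\delta(S)}y_S$. Let $Y_0$ be a set of least $w$-weight that extends $F$ to a basis of $M$. Take a fitting grid for $Y_0$, move the ends of its edges to the first vertices of their intervals, and drop pins and loops. This gives a sketch $Y$ with $|Y(\delta(S))-Y_0(\delta(S))|\le\eta$ for all $S$. The basis $F\cup Y_0$ satisfies \eqref{eq:lp}, so $c(x^Y)\le c(F)+c(Y_0)$.

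Write $x^Y$ as a convex combination of bases, apply \eqref{eq:greene} to each, and average the resulting sets. We obtain an option $(Y,X)$ with $w(X)\ge w(Y_0)$. The left side of \eqref{eq:sep} is then
\[
y_0\,c(x^Y)+\sum_Sy_SY(\delta(S))-w(X)\le y_0\,c(F)+\sum_Sy_S\big(Y(\delta(S))-Y_0(\delta(S))\big).
\]
This contradicts \eqref{eq:sep} and proves the claim.

\paragraph{A small mixture.}
Take a fitting grid for $\bar Y+\bar X$. By Carath\'eodory's theorem, we can pass to a distribution on at most $2N+2$ options while preserving $c(\bar x-\bar X)$ and the masses of $\bar Y$ and $\bar X$ in every class. The difference in \eqref{eq:mix} changes only through mixed classes, and so by at most $2\eta$.

Round the probabilities down to multiples of $1/N'$, and give the remainder to the option with least $c(x^Y-X)$. This does not increase the cost. It moves probability at most $1/m$, so it changes the mass of any set under $\bar Y$ or $\bar X$ by at most $\eta/8$.

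Now $\bar x$ and the grid are among those enumerated. The point $x=\bar x-\bar X$ lies in the base polytope of $M'$, and $c(x)\le c(F)$. For every inner cut $S$, the mixed classes have $\bar X$-mass at most $2\eta$, and \eqref{eq:lp} gives
\begin{equation}\label{eq:ell}
\ell_S:=x(\delta(S))+g_S\in[a'_S-6\eta,\ b_S+6\eta].
\end{equation}

\paragraph{Rounding.}
Replace each edge by parallel copies, one for each part containing it. Divide $x$ and $\bar X$ among the copies in proportion to $\bar x$. Consider the laminar matroid that allows one copy from each part and $\lceil x(G_i)\rceil$ copies from each $G_i$. The point $x$ lies in its polytope. By the matroid intersection polytope theorem~\cite[Chapter 41]{Sch}, some basis $F'$ of $M'$ is independent in this matroid and has $c(F')\le c(x)$.

Put $e_i=|F'\cap G_i|-x(G_i)$. These numbers sum to $0$ and are at most $1$, so $\sum_i|e_i|\le2(N+1)$. Let $\Theta$ be the template with $d_i=|G_i|-|F'\cap G_i|$. Then $F'$ is an assignment of $\Theta$, and $d_i=\bar X(G_i)-e_i$ for $i\ge1$.

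It remains to show that $\Theta$ is $h$-valid. Fix an inner cut $S$. Let $\alpha_i$ be the number of bad parts in $G_i$, and put $\alpha=\sum_i\alpha_i$. We compare the load of an arbitrary assignment of $\Theta$ with $x(\delta(S))$.
\begin{itemize}
\item On $G_0$, both contributions lie in $[0,\alpha_0]$.
\item On $G_i$ for a class that is not mixed, they differ by at most $|e_i|$.
\item On $G_i$ for a mixed class, let $u_i$ be the number of parts contained in $\delta(S)$. The two contributions lie in $[u_i-d_i,u_i+\alpha_i]$ and $[u_i-\bar X(G_i),u_i+\alpha_i]$. They differ by at most $\alpha_i+\bar X(G_i)+|e_i|$.
\end{itemize}
The total difference is at most $\alpha+2\eta+2(N+1)$.

By \eqref{eq:ell}, $\ell_S\ge s/2$. Hence $\max\{s,\bar x(\delta(S))\}\le\max\{s,\ell_S+\kappa\}=O(k^3\ell_S)$, and Lemma~\ref{lem:parts} gives
\[
\alpha=O\big(Nk^3\ell_S\,(k^2/r+r^2\log n/s)\big).
\]
Choose first $r=\poly$ and then $\tau=\poly\cdot\log n$ so that $s\ge\tau$ implies $\alpha\le\eps\ell_S/2$ and $2(N+1)\le\eta$.

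Since $F$ is a target, every assignment of $\cC$ has load in $[g_S,g_S+2\eta]$. Thus every assignment of $\Theta+\cC$ has load in
\[
\big[(1-\eps/2)\ell_S-3\eta,\ (1+\eps/2)\ell_S+5\eta\big]\subseteq\big[(1-\eps/2)a'_S-9\eta,\ (1+\eps/2)b_S+14\eta\big].
\]
As $b_S\ge a'_S\ge s$ and $\eps s/2=50\eta$, this lies in the valid range. So $\Theta$ belongs to our family, which proves Lemma~\ref{lem:large}.\qed

\end{document}
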